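\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[The first eigenvalue of the Page and CLW metrics]{The first eigenvalue of the Page and the Chen-LeBrun-Weber metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first non-zero eigenvalue of the scalar Laplacian of the Chen-LeBrun-Weber metric lies strictly between $1.6\Lambda$ and $1.951\Lambda$, where $\Lambda$ is the Einstein constant. In particular this metric is conformally unstable under the Ricci flow, as numerical work of Hall and Murphy had predicted. No approximation to the metric is used. For the Page metric we show that the first eigenvalue lies between $1.8825\Lambda$ and $1.8831\Lambda$, that it is simple, and that the next one exceeds $2.14\Lambda$. It follows that a compact Hermitian Einstein surface with $\Lambda>0$ is K\"ahler exactly when $\lambda_1\geq 2\Lambda$.
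\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
Up to scale, only two Hermitian Einstein metrics on compact complex surfaces fail to be K\"ahler \cite{LeB12}. They are the Page metric \cite{Pa} on $\mathbb{CP}^{2}\sharp\overline{\mathbb{CP}}^{2}$ and the Chen-LeBrun-Weber (CLW) metric \cite{CLW} on $\mathbb{CP}^{2}\sharp2\overline{\mathbb{CP}}^{2}$. This paper concerns the first non-zero eigenvalues $\lambda_1^P$ and $\lambda_1^{CLW}$ of their scalar Laplacians. Writing $\Ric=\Lambda g$, Hall and Murphy \cite{HM14} showed that
$$\tfrac43\Lambda<\lambda_1^P\leq1.89\Lambda,\qquad \tfrac43\Lambda<\lambda_1^{CLW}\leq 2.11\Lambda,$$
where the lower bounds are those of Lichnerowicz and Obata. We improve all four inequalities.

\begin{theorem}\label{main}
For the Chen-LeBrun-Weber metric,
$$\tfrac85\Lambda<\lambda_1^{CLW}<1.951\Lambda .$$
For the Page metric,
$$1.8825\Lambda<\lambda_1^{P}<1.8831\Lambda .$$
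Moreover $\lambda_1^P$ is simple, and every other non-zero eigenvalue of the Page metric is greater than $2.14\Lambda$.
\end{theorem}

The most significant of these is the upper bound for the CLW metric, because it crosses the threshold $2\Lambda$. Cao, Hamilton and Ilmanen \cite{CHI} observed that an eigenvalue in $(\frac43\Lambda,2\Lambda)$ gives a conformal direction in which Perelman's $\nu$-entropy increases to second order.

\begin{cor}\label{unstable}
The Chen-LeBrun-Weber metric has a destabilising conformal perturbation.
\end{cor}

The same threshold appears in Matsushima's theorem, to which we obtain a converse in real dimension four.

\begin{cor}\label{converse}
Let $g$ be a Hermitian metric on a compact complex surface with $\Ric(g)=\Lambda g$ and $\Lambda>0$. Then $\lambda_1>\frac85\Lambda$, and $g$ is K\"ahler if and only if $\lambda_1\geq2\Lambda$.
\end{cor}

Numerical evidence for Corollary \ref{unstable} was given by Hall and Murphy in \cite{HM17}, using an approximation to the metric for which convergence has not been proved. The instability of the CLW metric in transverse-traceless directions, suggested in \cite{HHS}, was proved by Biquard and Ozuch \cite{BO}. Their theorem does not concern the scalar spectrum. We know of no earlier proof that $\lambda_1^{CLW}<2\Lambda$, and of no earlier explicit improvement on the lower bound $\frac43\Lambda$ for either metric. The spectrum of the Page metric has been studied numerically in \cite{HM14,HKSW}; we compare with these computations in Section \ref{Page}.

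For the CLW metric our two bounds do not meet. We expect the upper one to be close to the true value, but we do not prove this.

\subsection{Structure of the paper}
Both metrics are conformal to extremal K\"ahler metrics. In Section \ref{Ident} we use this to derive two integral formulae, one for the Hessian of an arbitrary function and one for the gradient of the conformal factor.

Section \ref{Toric} proves the upper bound for the CLW metric. The test functions in \cite{HM14} depend only on the K\"ahler scalar curvature $s$, so they are even under the reflection of the moment polytope. We use an odd Killing potential divided by $s$. Its Dirichlet energy can be found exactly from a weighted form, due to Apostolov and Maschler \cite{AM}, of Donaldson's integration by parts formula \cite{Don}. The unweighted formula was applied to eigenvalues of toric K\"ahler metrics, with both even and odd test functions, in \cite{HM15}. There Haslhofer is credited with the suggestion of trying it on the CLW metric.

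The lower bound for the CLW metric is proved in Section \ref{Lower}, and the Page metric is treated in Section \ref{Page}. Section \ref{Stab} contains the proofs of the corollaries.

\subsection{Notation and conventions}
We write $\Delta=\div\nabla$, so eigenfunctions satisfy $\Delta u=-\lambda u$. This sign is opposite to that of \cite{HM14}. The Einstein metric is $g$, scaled so that $\Lambda=1$. Unlabelled operators and norms refer to $g$. Integrals over $M$ and $L^2$-norms $\|\cdot\|$ use the volume measure of $g$ normalised to have mass one, and $\Var f=\int f^2-(\int f)^2$. Every decimal in the proofs comes from evaluating an explicit elementary expression at a root of an explicit polynomial.

\section{Two integral formulae}\label{Ident}
Let $(M,J,g)$ be the Page or the CLW metric. By work of Derdzi\'nski and LeBrun \cite{Der,LeB97}, there is an extremal K\"ahler metric $k$ on $(M,J)$, with scalar curvature $s>0$, such that $s^{-2}k$ is a constant multiple of $g$. We scale $k$ so that $s^{-2}k$ has scalar curvature $1$. Then $g=\frac14s^{-2}k$, and the conformal change formula for scalar curvature reads
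\begin{equation}\label{scalk}
s^3+6s\Delta_ks-12|\nabla s|_k^2=1,
\end{equation}
or equivalently
\begin{equation}\label{scalg}
\Delta s=\tfrac23s(1-s^3).
\end{equation}
Put
$$\varphi=s^{-1},\qquad \xi=\nabla\log s,\qquad E=|\xi|^2 .$$
Since $k=4\varphi^{-2}g$, the tensor $\Ric(k)-\Ric(g)-2\varphi^{-1}\nabla^2\varphi$ is a multiple of $g$ at each point. Hence \emph{the Hessian $\nabla^2\varphi$ is $J$-invariant}.

For a smooth function $u$ we regard $A=\nabla^2u$ both as a bilinear form and as an endomorphism, and write
$$A=\tfrac14(\Delta u)I+A^++A^-.$$
Here $A^+$ is trace-free and commutes with $J$, while $A^-$ anticommutes with $J$. The eigenvalues of $A^+$ have the form $(\mu,\mu,-\mu,-\mu)$ and those of $A^-$ have the form $(\mu,-\mu,\mu',-\mu')$. Thus for every vector $v$,
\begin{equation}\label{op}
|A^+v|=\tfrac12|A^+||v|,\qquad |A^-v|\leq\tfrac1{\sqrt2}|A^-||v|.
\end{equation}
The integrated Bochner formula is
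\begin{equation}\label{boch}
\int_M|A^+|^2+|A^-|^2=\int_M\tfrac34(\Delta u)^2-|\nabla u|^2 .
\end{equation}
The Lichnerowicz bound discards the left-hand side. The next proposition shows that $A^+$ cannot be small unless $\xi$ is large. When $\xi=0$ it is a form of the identity behind Matsushima's theorem.

\begin{proposition}\label{hess}
Let $u\in C^\infty(M)$, $\tau_1=\langle\xi,\nabla u\rangle$ and $\tau_2=\langle J\xi,\nabla u\rangle$. Then
\begin{equation}\label{master}
\int_M|\nabla u|^2+|A^-|^2=\int_M2|A^+|^2-8A^+(\xi,\nabla u)+E|\nabla u|^2+\tau_1^2+\tau_2^2 .
\end{equation}
In particular,
\begin{equation}\label{key}
\|A^+\|+\|\sqrt E\,\nabla u\|\geq\tfrac1{\sqrt2}\|\nabla u\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $X=J\nabla u$. The complex structure is parallel for the connection
$$\nabla^k_YZ=\nabla_YZ+\langle\xi,Y\rangle Z+\langle\xi,Z\rangle Y-\langle Y,Z\rangle\xi .$$
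It follows that $\nabla X=JA+B$, where
$$BY=(\nabla_YJ)\nabla u=\tau_2Y+\tau_1JY+\langle X,Y\rangle\xi-\langle\nabla u,Y\rangle J\xi .$$
Using $\langle\xi,X\rangle=-\tau_2$, $\langle J\xi,X\rangle=\tau_1$ and
\begin{equation}\label{sum}
A(\xi,\nabla u)+A(J\xi,X)=2A^+(\xi,\nabla u)+\tfrac12\tau_1\Delta u,
\end{equation}
we compute
\begin{align*}
\div X&=2\tau_2, & \tr(JAJA)&=-\tfrac14(\Delta u)^2-|A^+|^2+|A^-|^2,\\
\tr(B^2)&=2\tau_2^2-2\tau_1^2, & \tr(JAB)&=2A^+(\xi,\nabla u)-\tfrac12\tau_1\Delta u .
\end{align*}
Every vector field satisfies $\int\tr(\nabla X\circ\nabla X)=\int(\div X)^2-\Ric(X,X)$. In our case this gives
\begin{multline}\label{yano}
\int_M|A^+|^2-|A^-|^2\\
=\int_M|\nabla u|^2-\tfrac14(\Delta u)^2+4A^+(\xi,\nabla u)-\tau_1\Delta u-2(\tau_1^2+\tau_2^2).
\end{multline}

It remains to remove the term $\tau_1\Delta u$. We have
\begin{align*}
\div(\tau_1\nabla u)&=\nabla^2\log s\,(\nabla u,\nabla u)+A(\xi,\nabla u)+\tau_1\Delta u,\\
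\div(\tau_2X)&=-\nabla^2\log s\,(X,X)+A(J\xi,X)-\langle\xi,BX\rangle+2\tau_2^2,
\end{align*}
and $\langle\xi,BX\rangle=E|\nabla u|^2-\tau_1^2-\tau_2^2$. Now $\nabla^2\log s=\xi\otimes\xi-s\nabla^2\varphi$ and $\nabla^2\varphi$ is $J$-invariant. So the two terms containing $\nabla^2\log s$ add up to $\tau_1^2-\tau_2^2$. Adding the two divergences and using (\ref{sum}), we obtain
\begin{equation}\label{third}
0=\int_M2A^+(\xi,\nabla u)+\tfrac32\tau_1\Delta u+2(\tau_1^2+\tau_2^2)-E|\nabla u|^2 .
\end{equation}
The combination $\frac12(\ref{boch})+\frac32(\ref{yano})+(\ref{third})$ is (\ref{master}).

Finally, $\tau_1^2+\tau_2^2\leq E|\nabla u|^2$. By (\ref{op}) and the Cauchy--Schwarz inequality, the right-hand side of (\ref{master}) is at most $2(\|A^+\|+\|\sqrt E\,\nabla u\|)^2$. This proves (\ref{key}).
\end{proof}

To apply (\ref{key}) we need to control $E$ without knowing the metric. As in \cite[Proposition 2.3]{HM14}, equation (\ref{scalg}) reduces integrals that are linear in $E$ to integrals of functions of $s$. We shall also need a bound for $\int E^2$. The auxiliary function $Z+\psi$ below is of the kind familiar from the $P$-function method for semilinear equations.

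\begin{proposition}\label{moments}
We have
\begin{align}
\int_ME&=\tfrac23\int_M(1-s^3),\label{E1}\\
\int_M(1-s)^2E&=\tfrac23\int_Ms(s^3-1)(s-s^{-1}-2\log s),\label{E2}\\
\int_ME^2&\leq\int_M\Big(s+\frac{1+s+s^2}{3s^2}\Big)^2(1-s)^2E.\label{E3}
\end{align}
\end{proposition}

\begin{proof}
For (\ref{E1}) and (\ref{E2}), multiply (\ref{scalg}) by $s^{-1}$ and by $s-s^{-1}-2\log s$ respectively, and integrate by parts.

For (\ref{E3}), put $Z=|\nabla\varphi|^2=\varphi^2E$ and $\psi=\frac13\varphi^2+\frac23\varphi^{-1}$, and let primes denote derivatives in $\varphi$. Then $\frac12\psi''+\psi'/\varphi=1$, and (\ref{scalg}) becomes
\begin{equation}\label{phi}
\Delta\varphi=2Z/\varphi-\psi'.
\end{equation}
The endomorphism $S=\nabla^2\varphi$ is Hermitian on a complex two-dimensional space, so by the Cayley--Hamilton theorem
$$S^2-\tfrac12(\Delta\varphi)S+\tfrac18\big((\Delta\varphi)^2-2|S|^2\big)I=0 .$$
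Evaluating this on the pair $(\nabla\varphi,\nabla\varphi)$ and using $S\nabla\varphi=\frac12\nabla Z$ gives
$$Z|S|^2=|\nabla Z|^2-\Delta\varphi\,\langle\nabla Z,\nabla\varphi\rangle+\tfrac12Z(\Delta\varphi)^2 .$$
Substitute this and (\ref{phi}) into the Bochner formula $\frac12\Delta Z=|S|^2+\langle\nabla\Delta\varphi,\nabla\varphi\rangle+Z$. The result is
$$\tfrac12Z\Delta Z=|\nabla Z|^2+\langle\nabla Z,\nabla\psi\rangle+Z^2(1-\psi''-2\psi'/\varphi)+\tfrac12Z(\psi')^2 .$$
On the other hand, (\ref{phi}) gives $\frac12Z\Delta\psi=Z^2(\frac12\psi''+\psi'/\varphi)-\frac12Z(\psi')^2$. Therefore
$$\tfrac12Z\Delta(Z+\psi)=\langle\nabla Z,\nabla(Z+\psi)\rangle .$$
Integrating by parts shows that $\int\langle\nabla Z,\nabla(Z+\psi)\rangle=0$, and hence $\|\nabla Z\|\leq\|\nabla\psi\|$.

Now choose $F(\varphi)$ with $F'=\varphi^{-2}-\varphi^{-3}$. By (\ref{phi}), $\Delta F=\varphi^{-4}Z-F'\psi'$. Multiplying by $Z$ and integrating,
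\begin{align*}
\int_ME^2&=\int_M\langle\nabla F,\nabla\psi\rangle-\langle\nabla F,\nabla Z\rangle\\
&\leq\int_M\langle\nabla F,\nabla\psi\rangle+|\nabla F|^2+\tfrac14|\nabla\psi|^2=\int_M(F'+\tfrac12\psi')^2Z .
\end{align*}
Written in terms of $s$, this is (\ref{E3}).
\end{proof}

\section{The toric description of the CLW metric}\label{Toric}
In this section and the next, $g$ is the CLW metric. The metric $k$ is toric, and we use the following standard facts (see \cite[Section 2]{HM17}, and \cite{Abr,ACGT} for the general theory).
\begin{itemize}
\item The moment polytope is a pentagon
$$P=\{0\leq x_1,x_2\leq\alpha,\ x_1+x_2\leq\beta\},\qquad\alpha<\beta<2\alpha,$$
and $dV_k$ pushes forward to a multiple of Lebesgue measure $dx$.
\item The scalar curvature is $s=p-\gamma(x_1+x_2)$ for constants $p,\gamma>0$.
\item The functions $G^{ij}=\langle dx_i,dx_j\rangle_k$ are smooth on $P$. They satisfy $\Delta_kx_i=\partial_jG^{ij}$ and Abreu's equation $s=-\partial_i\partial_jG^{ij}$.
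\item Let $l\geq0$ be the affine function with primitive integral differential that defines an edge of $P$. Along that edge, $G^{ij}\partial_jl=0$ and $\Delta_kl=2$.
\end{itemize}
We write $d\sigma$ for the measure on $\partial P$ given on each edge by $|d\sigma\wedge dl|=dx$. The maximum of $s$ is $p$, and we denote its minimum by $q=p-\gamma\beta$.

\subsection{The constants}
The K\"ahler class of $k$ was found by LeBrun \cite{LeB97}. We need rigorous enclosures, so we derive it again in a convenient form.

\begin{lemma}\label{constants}
Let $\zeta=\gamma(x_1-x_2)$ and $w(s)=p-1-|s-1|$. Then
$$P=\{q\leq s\leq p,\ |\zeta|\leq w(s)\}$$
and $12\gamma=q^{-1}-q^2$. Moreover
\begin{equation}\label{pq}
0.7842177<q<0.7842178,\qquad1.4224395<p<1.4224398 .
\end{equation}
\end{lemma}

\begin{proof}
The gradient of $s$ vanishes over the vertices of $P$. At $(0,0)$, $(\alpha,0)$ and $(\alpha,\beta-\alpha)$, the boundary conditions give $\Delta_ks=-4\gamma$, $0$ and $2\gamma$ respectively. Hence (\ref{scalk}) shows that $s(\alpha,0)=1$ and that
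\begin{equation}\label{vertex}
p^2-p^{-1}=24\gamma,\qquad q^{-1}-q^2=12\gamma .
\end{equation}
In particular $q<1<p$, and $P$ has the stated description.

Two integrations by parts show that, for any smooth $\Phi$,
\begin{equation}\label{wint}
\int_q^p\Phi''w\,ds=\Phi(p)+\Phi(q)-2\Phi(1)-(p+q-2)\Phi'(q).
\end{equation}
Since $dV_g$ is a multiple of $s^{-4}dV_k$, integrating (\ref{scalg}) gives $\int_q^p(1-s^{-3})w\,ds=0$. Take $\Phi=\frac12(s^2-s^{-1})$ in (\ref{wint}) and use (\ref{vertex}). This yields $6\gamma=(p+q-2)(q+\frac12q^{-2})$, that is,
\begin{equation}\label{pofq}
p=2-\frac{3q^4}{1+2q^3}.
\end{equation}
By (\ref{vertex}) we also have $q(p^3-1)=2p(1-q^3)$. Substituting (\ref{pofq}) and clearing denominators gives $(1-q)^3R(q)=0$, where
\begin{multline*}
R(q)=51q^{10}+13q^9+30q^8+46q^7-9q^6+9q^5\\-2q^4-18q^3-3q^2-5q-4 .
\end{multline*}
The coefficients of $(1+q)R(q)$ are
$$51,\ 64,\ 43,\ 76,\ 37,\ 0,\ 7,\ -20,\ -21,\ -8,\ -9,\ -4 .$$
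By Descartes' rule of signs, $R$ has exactly one positive root. As $R(0.7842177)<0<R(0.7842178)$, we obtain the bounds for $q$. Those for $p$ follow from (\ref{pofq}).
\end{proof}

The parameter $a$ used in \cite{HM14,HM17} is $(p-1)/(1-q)=1.95771\ldots$, which agrees with the value given there.

\subsection{The upper bound}
Our test function is
$$y=\frac{\zeta}{s}.$$
It is smooth on $M$, and it has integral zero because $P$ and $s$ are symmetric in $x_1$ and $x_2$.

\begin{proposition}\label{rayleigh}
The Rayleigh quotient of $y$ is
$$\frac{\|\nabla y\|^2}{\|y\|^2}=4\,\frac{\int_{\partial P}y^2s^{-2}\,d\sigma}{\int_Py^2s^{-4}\,dx}-2 .$$
\end{proposition}

\begin{proof}
Let $T^{ij}=s^{-3}G^{ij}$. Since $s$ is affine, Abreu's equation and (\ref{scalk}) give
$$\partial_i\partial_jT^{ij}=-s^{-5}\big(s^3+6s\Delta_ks-12|\nabla s|_k^2\big)=-s^{-5}.$$
On an edge we have $T^{ij}\partial_il=0$ and $\partial_il\,\partial_jT^{ij}=2s^{-3}$. Integrating by parts twice, we recover the formula of \cite{Don,AM}:
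$$\int_PT^{ij}\partial_i\partial_jF\,dx=2\int_{\partial P}s^{-3}F\,d\sigma-\int_Ps^{-5}F\,dx\qquad\text{for }F\in C^\infty(P).$$
Take $F=\zeta^2/s=sy^2$. Its Euclidean Hessian has rank one:
$$\partial_i\partial_jF=2s\,\partial_iy\,\partial_jy .$$
So the integrand on the left is $2s^{-2}|\nabla y|_k^2=\frac12s^{-4}|\nabla y|^2$, and the result follows.
\end{proof}

\begin{proof}[Proof of the upper bound for $\lambda_1^{CLW}$]
We have $dx=ds\,d\zeta/(2\gamma^2)$. On the edge $s=q$ the boundary measure is $|d\zeta|/(2\gamma)$, and on the other four edges it is $|ds|/\gamma$. Proposition \ref{rayleigh} therefore gives
$$\lambda_1^{CLW}\leq12\gamma\,\frac{I_1}{I_2}-2,$$
where
$$I_1=2\int_q^pw^2s^{-4}ds+\frac{w(q)^3}{3q^4},\qquad I_2=\int_q^pw^3s^{-6}ds .$$
On each of the intervals $[q,1]$ and $[1,p]$ we substitute $w/s$ for $s$. With $m=p-1$ and $n=(p+q-2)/q$, this gives
\begin{align*}
I_1&=\frac{2m^3}{3p}+\frac{2(m^3-n^3)}{3(2-p)}+\frac{n^3}{3q},\\
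I_2&=\frac1{p^2}\Big(\frac{m^4}4+\frac{m^5}5\Big)+\frac1{(2-p)^2}\Big(\frac{m^4-n^4}4-\frac{m^5-n^5}5\Big).
\end{align*}
The bounds (\ref{pq}) imply
$$12\gamma<0.66016,\qquad I_1<0.109005,\qquad I_2>0.0182137 .$$
Hence $\lambda_1^{CLW}<1.95092<1.951$.
\end{proof}

\subsection{The size of $E$}
We now evaluate the integrals in Proposition \ref{moments}.

\begin{lemma}\label{Esize}
For the CLW metric, $\int_ME<0.0356$ and $\sqrt{\Var E}<0.034$.
\end{lemma}

\begin{proof}
For a function of $s$ we have $\int_Mf(s)=V^{-1}\int_q^pfs^{-4}w\,ds$, where $V=\int_q^ps^{-4}w\,ds$. Apply (\ref{wint}) with $\Phi$ equal in turn to $\frac16s^{-2}$, to $s\log s-s$, and to
$$\tfrac16(s^3+s^{-2})+\tfrac32(s^2+s^{-1})+s+(1-s-s^2+s^{-1})\log s .$$
Using (\ref{pq}), we find
\begin{gather*}
0.162872<V<0.162874,\qquad0.154185<\int_q^ps^{-1}w\,ds<0.154187,\\
\int_q^p(1-s^{-3})(s-s^{-1}-2\log s)\,w\,ds<0.000125 .
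\end{gather*}
(All three integrals increase with $p$ and decrease with $q$, so it suffices to evaluate them at the ends of the intervals in (\ref{pq}).) By (\ref{E1}) and (\ref{E2}),
$$0.0355<\int_ME<0.0356,\qquad\int_M(1-s)^2E<0.000512 .$$
The function $s+(1+s+s^2)/(3s^2)$ is positive and convex, and it is less than $2.155$ at both $q$ and $p$. So (\ref{E3}) gives $\int_ME^2<0.0024$. Finally, $0.0024-0.0355^2<0.034^2$.
\end{proof}

\section{Improving the Lichnerowicz bound}\label{Lower}
We will use the following Sobolev inequality of Ilias \cite{Il}. On a closed four-manifold with $\Ric\geq g$ and normalised volume measure, every Lipschitz function $f$ satisfies
\begin{equation}\label{sob}
\Big(\int_Mf^4\Big)^{1/2}\leq\|f\|^2+\tfrac32\|\nabla f\|^2 .
\end{equation}
The idea of the proof is as follows. If $\lambda$ is close to $\frac43$, then Obata's function $|\nabla u|^2+\frac\lambda4u^2$ is nearly constant. The energy of $u$ therefore cannot concentrate where $E$ is large, and this contradicts (\ref{key}).

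\begin{proof}[Proof of the lower bound for $\lambda_1^{CLW}$]
Suppose that $\Delta u=-\lambda u$ with $0<\lambda\leq\frac85$ and $\|\nabla u\|=1$. Set
$$a=\|A^+\|,\qquad b=\|A^-\|,\qquad N=\|\sqrt E\,\nabla u\|.$$
By (\ref{boch}) and (\ref{key}),
\begin{equation}\label{ab}
a^2+b^2=\tfrac34\lambda-1\leq\tfrac15,\qquad a+N\geq\tfrac1{\sqrt2}>0.707 .
\end{equation}

Let $\rho=|\nabla u|^2+\frac\lambda4u^2$. Then $\int\rho=\frac54$ and $\nabla\rho=2(A^++A^-)\nabla u$. The function $\sqrt\rho$ is Lipschitz, and by (\ref{op}) its gradient is bounded almost everywhere by $\frac12|A^+|+\frac1{\sqrt2}|A^-|$. Hence
$$D:=\|\nabla\sqrt\rho\|^2\leq\Big(\frac a2+\frac b{\sqrt2}\Big)^2 .$$
Applying (\ref{sob}) to $\sqrt\rho$ gives
$$\Var\rho\leq\big(\tfrac54+\tfrac32D\big)^2-\big(\tfrac54\big)^2=\tfrac{15}4D+\tfrac94D^2 .$$
By Lemma \ref{Esize},
$$N^2\leq\int_ME\rho\leq\tfrac54\int_ME+\sqrt{\Var E\,\Var\rho}<0.0445+0.034\sqrt{\Var\rho}.$$

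There are two cases. If $b\leq0.1$, we use $a<0.4473$. Then $D<0.087$ and $\sqrt{\Var\rho}<0.59$, so $N<0.255$ and $a+N<0.703$.

If $b>0.1$, then $a^2<0.19$, so $a<0.436$. Also $D\leq\frac34(a^2+b^2)\leq0.15$ by the Cauchy--Schwarz inequality. Then $\sqrt{\Var\rho}<0.79$, so $N<0.268$ and $a+N<0.704$.

Both cases contradict (\ref{ab}). Therefore $\lambda_1^{CLW}>\frac85$.
\end{proof}

\section{The Page metric}\label{Page}
Here the metric is explicit \cite{Pa}, and we can separate variables as in \cite{HKSW}. Let $\nu=0.28170\ldots$ be the positive root of $\nu^4+4\nu^3-6\nu^2+12\nu-3$, and put $c=\nu^2$. Then $0.079355<c<0.079357$. On the dense open set $(-1,1)\times S^3$,
$$g=3(1+c)\left[\frac WQ\,dx^2+\frac{Q}{(3+c)^2W}\,\eta^2+\frac{W}{3+6c-c^2}\,g_{S^2}\right],$$
where
$$W=1-cx^2,\qquad Q=\big(3-c-c(1+c)x^2\big)(1-x^2).$$
In this formula $g_{S^2}$ is the unit round metric, and $\eta$ is the standard connection form of the Hopf fibration, with period $2\pi$ on the fibres. The volume density is proportional to $W$.

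\begin{proof}[Proof of Theorem \ref{main} for the Page metric]
Decompose $L^2(S^3)$ into spherical harmonics of spin $j$ and fibre weight $m\in\mathbb Z$, where $j-|m|/2$ is a non-negative integer. On such a harmonic the horizontal Laplacian has eigenvalue $j(j+1)-m^2/4$. The corresponding eigenvalues of $g$ are $\lambda=\mu/(3(1+c))$, where $\mu$ runs over the eigenvalues of the quadratic form
\begin{equation}\label{form}
\int_{-1}^1Q(f')^2+\Big[(3+6c-c^2)\Big(j(j+1)-\frac{m^2}4\Big)+\frac{m^2(3+c)^2W^2}{Q}\Big]f^2\,dx
\end{equation}
relative to $\int_{-1}^1Wf^2dx$. We shall use the inequalities
$$W\leq1,\qquad Q\geq2.75(1-x^2),\qquad\frac{(3+c)^2W^2}{Q}\geq\frac{(3+c)^2(1-c)^2}{(3-c)(1-x^2)}\geq\frac{2.75}{1-x^2}.$$

Suppose first that $m\neq0$. The lowest eigenvalue of the associated Legendre operator of order one is $2$, so $\int(1-x^2)(f')^2+f^2/(1-x^2)\geq2\int f^2$. Since $j(j+1)-m^2/4\geq\frac12$, we obtain $\mu\geq5.5+\frac12(3+6c-c^2)>7$.

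If $m=0$ and $j\geq1$, then $\mu\geq2(3+6c-c^2)>6.93$.

If $j=m=0$, write the eigenvalues as $0<\mu_1<\mu_2<\cdots$. Comparison with the Legendre operator by the min-max principle gives $\mu_2\geq6\cdot2.75$.

Thus every non-zero eigenvalue other than $\mu_1$ satisfies
$$\lambda>\frac{6.93}{3(1+c)}>2.14 .$$
It remains to locate $\mu_1$, which is simple. Taking $f=x$ in (\ref{form}) gives
$$\mu_1\leq\frac{30-12c-2c^2}{5-3c}<6.0974 .$$

For the lower bound we use Barta's argument. By Sturm--Liouville theory, the eigenfunction $f_1$ belonging to $\mu_1$ is odd and may be taken positive on $(0,1)$. Let $f_0=x-0.0048x^3$. Expanding, we find
$$-(Qf_0')'-6.096\,Wf_0=x(c_0+c_1x^2+c_2x^4)$$
with $c_0>0.0007$, $c_1>-0.0028$ and $c_2>0.005$. Since $0.0028^2<4\cdot0.0007\cdot0.005$, the right-hand side is positive on $(0,1)$. Multiply by $f_1$ and integrate over $(0,1)$. There are no boundary terms, because $Q(1)=0$ and $f_0(0)=f_1(0)=0$. We get $(\mu_1-6.096)\int_0^1Wf_0f_1\,dx>0$, so $\mu_1>6.096$.

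Dividing by $3(1+c)$ gives $1.8825<\lambda_1^P<1.8831$.
\end{proof}

This confirms the Rayleigh--Ritz value $1.8830$ of \cite[Table 2]{HM14}. It is not compatible with the value $1.8525\ldots$ reported in the arXiv version of \cite{HKSW}. The difference appears to come from the Sturm--Liouville equation used there, which has weight proportional to $\sqrt W$ rather than $W$.

\section{Linear stability and the Matsushima theorem}\label{Stab}
An Einstein metric with $\Lambda>0$ is called linearly unstable if the second variation of Perelman's $\nu$-entropy is positive in some direction. We use the following criterion from \cite{CHI}; see also \cite[Section 5]{HM14}. Suppose that $(M,g)$ is closed and not a round sphere, and that $\Delta u=-\lambda u$ with $u\neq0$ and $0<\lambda<2\Lambda$. Then the second variation is positive in the direction $ug$.

\begin{proof}[Proof of Corollary \ref{unstable}]
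By Theorem \ref{main}, the criterion applies to a first eigenfunction of the CLW metric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
By \cite[Theorem A]{LeB12}, either $g$ is K\"ahler--Einstein or it is a multiple of the Page or the CLW metric. In the first case $\lambda_1\geq2\Lambda$ by Matsushima's theorem \cite[Theorem 11.52]{Bes}. In the other two cases $\frac85\Lambda<\lambda_1<2\Lambda$ by Theorem \ref{main}.
\end{proof}

Theorem \ref{main} also shows that the Page metric has exactly one eigenvalue in $(0,2\Lambda]$. We expect the same to be true of the CLW metric, with that eigenvalue only slightly below $1.951\Lambda$, but this remains open. In passing from (\ref{master}) to (\ref{key}) we discarded the term $\|A^-\|^2$. A natural next step would be an effective spectral gap for the operator $u\mapsto A^-$, which we have not been able to obtain without further information about the metric.

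\begin{thebibliography}{99}
\bibitem{Abr} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. \textbf{9} (1998), 641--651.
\bibitem{ACGT} V. Apostolov, D. M. J. Calderbank, P. Gauduchon and C. W. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry, II. Global classification}, J. Differential Geom. \textbf{68} (2004), 277--345.
\bibitem{AM} V. Apostolov and G. Maschler, \emph{Conformally K\"ahler, Einstein--Maxwell geometry}, J. Eur. Math. Soc. \textbf{21} (2019), 1319--1360.
\bibitem{Bes} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{BO} O. Biquard and T. Ozuch, \emph{Instability of conformally K\"ahler, Einstein metrics}, arXiv:2310.10109.
\bibitem{CHI} H.-D. Cao, R. Hamilton and T. Ilmanen, \emph{Gaussian densities and stability for some Ricci solitons}, arXiv:math/0404165.
\bibitem{CLW} X. Chen, C. LeBrun and B. Weber, \emph{On conformally K\"ahler, Einstein manifolds}, J. Amer. Math. Soc. \textbf{21} (2008), 1137--1168.
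\bibitem{Der} A. Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. \textbf{49} (1983), 405--433.
\bibitem{Don} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.
\bibitem{HHS} S. J. Hall, R. Haslhofer and M. Siepmann, \emph{The stability inequality for Ricci-flat cones}, arXiv:1111.4981.
\bibitem{HM14} S. J. Hall and T. Murphy, \emph{On the spectrum of the Page and the Chen-LeBrun-Weber metrics}, Ann. Global Anal. Geom. \textbf{46} (2014), 87--101.
\bibitem{HM17} S. J. Hall and T. Murphy, \emph{Numerical approximations to extremal toric K\"ahler metrics with arbitrary K\"ahler class}, arXiv:1407.1272.
\bibitem{HM15} S. J. Hall and T. Murphy, \emph{Bounding the first invariant eigenvalue of toric K\"ahler manifolds}, arXiv:1505.01075.
\bibitem{HKSW} R. A. Hennigar, H. K. Kunduri, K. T. B. Sievers and Y. Wang, \emph{Spectrum of the Laplacian on the Page metric}, arXiv:2412.19879.
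\bibitem{Il} S. Ilias, \emph{Constantes explicites pour les in\'egalit\'es de Sobolev sur les vari\'et\'es riemanniennes compactes}, Ann. Inst. Fourier \textbf{33} (1983), 151--165.
\bibitem{LeB97} C. LeBrun, \emph{Einstein metrics on complex surfaces}, in Geometry and Physics (Aarhus, 1995), Dekker, 1997, 167--176.
\bibitem{LeB12} C. LeBrun, \emph{On Einstein, Hermitian 4-manifolds}, J. Differential Geom. \textbf{90} (2012), 277--302.
\bibitem{Pa} D. N. Page, \emph{A compact rotating gravitational instanton}, Phys. Lett. B \textbf{79} (1978), 235--238.
\end{thebibliography}
\end{document}
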